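# Marginal MAP with Binary Hidden Variables

Claude

*Autonomous unpublished manuscript*

## Abstract

The marginal MAP problem asks for the most probable values of some variables in a graphical model when the remaining variables are summed out. It is NP-hard even on trees, but the case of trees with binary variables has remained open. We show that this case is solvable in polynomial time, and in fact with $O(N\log^3 N)$ arithmetic operations on a model with $N$ table entries. Only the summed variables need to be binary. The reason is that, of the exponentially many messages that a subtree can send to its parent, only linearly many are ever needed.

We then turn to Boolean models on arbitrary graphs. When all factors are log-supermodular, we reduce marginal MAP to computing partition functions, which makes it tractable for bounded treewidth. This leads to a classification of all finite sets of Boolean factors when unary weights are free. The problem is either in polynomial time, $\mathrm{FP}^{\#\mathrm P}$-complete, or $\mathrm{NP}^{\mathrm{PP}}$-complete. For bounded treewidth, the first two cases are polynomial and the third is NP-complete.

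## 1 Introduction

Suppose that you have invited some friends to an outdoor lunch next week, and you need to guess exactly who will come. Their decisions depend on the weather, which you neither know nor have to guess. Should you pick the most likely combination of weather and guests, and then forget the weather? This can be a mistake, since a guest list that is fairly likely in any weather can beat one that is very likely only in the sun. The right guess maximizes over the guests and sums over the weather. This task is called *marginal MAP*, or partial MAP. It arises whenever a model contains variables that help explain the data but are not part of the answer, as in diagnosis or in finding the most probable output of a hidden Markov model.

On a tree, summing over all the variables is easy, and so is maximizing over all of them (Pearl, 1988). Mixing the two is much harder. Park and Darwiche (2004) showed that marginal MAP is $\mathrm{NP}^{\mathrm{PP}}$-complete in general and NP-complete on polytrees. De Campos (2011) extended the hardness to binary polytrees and to trees with a bounded number of states per variable. He also gave a fully polynomial approximation scheme for bounded treewidth and boundedly many states. Finding the most probable output of a general hidden Markov model is NP-hard as well (Lyngsø and Pedersen, 2002).

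These results leave out the simplest case, a tree whose variables are all binary. De Campos (2020) revisited the problem and reported experiments suggesting that such trees may be tractable. To our knowledge, neither a polynomial-time exact algorithm nor a hardness proof was known. In this paper we give such an algorithm, and we determine which Boolean factors keep the problem tractable on more general graphs.

**Messages and Frontiers.** Once the maximized variables of a subtree are fixed, the subtree affects the rest of the model only through a *message*, which has one number for each state of the subtree's root. We cannot tell which message is best without seeing the rest of the tree, so we keep a set of candidates. This approach underlies the algorithms of de Campos (2011, 2020) and Mauá and de Campos (2012). We keep only the messages that maximize some positive linear function, as Smallwood and Sondik (1973) did for partially observable processes, and we call them the *frontier*. The question is how large a frontier can become.

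Consider the lunch with two friends. Rain and sun are equally likely, and the friends decide independently given the weather. Ann comes with probability $0.4$ in the rain and $0.9$ in the sun. Bob comes with probability $0.1$ in the rain and $0.6$ in the sun.

| Guests | Given rain | Given sun | Overall |
|---|---|---|---|
| Nobody | 0.54 | 0.04 | 0.29 |
| Ann only | 0.36 | 0.36 | 0.36 |
| Bob only | 0.06 | 0.06 | 0.06 |
| Both | 0.04 | 0.54 | 0.29 |

The two middle columns are the messages. The best guess is "Ann only", although it is not the best guess in either kind of weather. As the chance of sun grows, the best guess moves from "nobody" to "Ann only" to "both", and no friend is ever dropped after being added. With $k$ friends, at most $k+1$ of the $2^k$ guest lists are on the frontier. We show that the same bound holds for every binary tree.

**Results.** We begin with trees whose summed variables are binary. We prove that when two subtrees are combined, the sizes of their frontiers add rather than multiply. This gives a simple polynomial-time algorithm, and a refinement that uses $O(N\log^3N)$ arithmetic operations (Theorem 2.4). In particular, the most probable output of a given length of a two-state hidden Markov model can be found exactly, over any alphabet. Three states already make the problem NP-hard, so this settles the complexity on trees for every bound on the number of states.

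Next we allow cycles. It is classical that maximizing over all the variables of an attractive binary model is easy (Greig, Porteous and Seheult, 1989), and that log-supermodularity survives summation (Ahlswede and Daykin, 1978; Karlin and Rinott, 1980). Using the latter fact, we show that marginal MAP in log-supermodular models reduces to computing partition functions (Theorem 3.1).

Finally, we show that apart from factors that decompose trivially, no other set of Boolean factors is tractable, even for bounded treewidth (Theorem 4.1). The proof builds on the classifications of counting problems by Dyer, Goldberg and Jerrum (2009) and by Bulatov, Dyer, Goldberg, Jerrum and McQuillan (2013).

## 2 Model and Binary Trees

A *model* consists of variables with finite domains $D_v$, and of *factors*, which are tables of non-negative rationals indexed by the states of some of the variables. Each variable is either a *MAP variable* or a *hidden variable*. For assignments $y$ and $x$ to these two sets, let $w(y,x)$ be the product of all the factors, and let
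$$Z(y)=\sum_x w(y,x).$$
The goal is to find an assignment that maximizes $Z$, together with its value. The decision version asks whether $\max_y Z(y)$ is at least a given rational. An observed variable is treated as a MAP variable with a single state. The *graph* of the model joins two variables if they share a factor.

In this section the graph is a tree, with a table $\varphi_v$ for each vertex and a table $\psi_{vc}$ for each edge. This includes Bayesian networks in which every variable has at most one parent. We write $N$ for the total number of table entries. Hidden variables have the two states $0$ and $1$, while MAP variables may have any number of states.

We may assume that all entries are positive. To see this, scale each table so that its entries are integers. Let $U$ be the number of hidden assignments times the product, over the tables $f$, of $\max\{1,\max f\}$. Replacing each zero by $1/(2U)$ raises every $Z(y)$ by at most $1/2$. Since the values were integers, a maximizer in the new model is a maximizer in the old one. Its original value can then be computed by ordinary sum-product propagation.

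For a positive vector $a=(a_0,a_1)$ and $t>0$, write
$$a(t)=a_0+ta_1,\qquad r(a)=a_1/a_0 .$$
Since $a(t)=a_0(1+t\,r(a))$, we have the following single-crossing property:
$$r(a)<r(a')\quad\Longrightarrow\quad a(t)/a'(t)\ \text{ is strictly decreasing in } t. \tag{1}$$

The *envelope* of a finite set $A$ of positive vectors is $h_A(t)=\max_{a\in A}a(t)$. Its *frontier* $F(A)$ consists of the vectors that are the unique maximizer for some $t>0$. These are the linear pieces of $h_A$, so the envelope and the frontier determine each other. We list the frontier in order of increasing $t$. Along this list $a_0$ strictly decreases, while $a_1$ and $r(a)$ strictly increase.

Messages are combined by two operations. The first is the coordinatewise product $a\odot b=(a_0b_0,a_1b_1)$. For sets, we write $A\odot B=\{a\odot b: a\in A,\ b\in B\}$. The next lemma is the heart of the algorithm.

**Lemma 2.1.** $F(A\odot B)=F(F(A)\odot F(B))$, and $|F(A\odot B)|\le |F(A)|+|F(B)|-1$.

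**Proof:** Observe that
$$(a\odot b)(t)=b_0\cdot a(t\,r(b))=a_0\cdot b(t\,r(a)). \tag{2}$$
Hence $h_{A\odot B}(t)=\max_{b\in B} b_0\,h_A(t\,r(b))$, which does not change if we replace $A$ by $F(A)$. The same holds for $B$. This proves the first statement, and lets us assume that $A$ and $B$ are frontiers.

Call a pair $(a,b)$ *optimal at $t$* if $(a\odot b)(t)=h_{A\odot B}(t)$. Suppose that $(a,b)$ is optimal at $t$ and $(a',b')$ is optimal at $t'$. Denote the ratios of $a,b,a',b'$ by $\alpha,\beta,\alpha',\beta'$, and assume towards a contradiction that $\alpha<\alpha'$ and $\beta>\beta'$. We compare both pairs with the hybrids $(a',b)$ and $(a,b')$.

Exchanging $a$ and $a'$ improves neither pair. By (2),
$$a(t\beta)\ge a'(t\beta)\qquad\text{and}\qquad a(t'\beta')\le a'(t'\beta').$$
By (1) we get $t\beta\le t'\beta'$, and so $t<t'$. Exchanging $b$ and $b'$ improves neither pair either, so
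$$b'(t\alpha)\le b(t\alpha)\qquad\text{and}\qquad b'(t'\alpha')\ge b(t'\alpha').$$
By (1) we get $t'\alpha'\le t\alpha$, and so $t'<t$. This is a contradiction.

Now number the vectors of $A$ and of $B$ by increasing ratio. We have shown that the index pairs $(i,j)$ that are optimal at some $t$ form a chain in the coordinatewise order. Distinct members of a chain have distinct sums $i+j$, so there are at most $|A|+|B|-1$ of them. Every vector of $F(A\odot B)$ is the product of such a pair. $\square$

The second operation is multiplication by the table of an edge.

**Lemma 2.2.** For a positive $2\times2$ matrix $T$, we have $F(TA)=F(T\,F(A))$. In particular, $|F(TA)|\le|F(A)|$.

**Proof:** We have
$$(Ta)(t)=(T_{00}+tT_{10})\cdot a(\tau(t)),\qquad\text{where}\quad \tau(t)=\frac{T_{01}+tT_{11}}{T_{00}+tT_{10}}. \tag{3}$$
Thus $h_{TA}$ depends only on $h_A$. $\square$

Root the tree at any vertex. Fix a vertex $v$, a state $s$ of $v$, and an assignment $y$ to the MAP variables strictly below $v$. Let $m_v^y(s)$ be the product of the tables inside the subtree of $v$, summed over the hidden variables strictly below $v$. If $v$ is hidden, let $A_v$ be the set of all the vectors $m_v^y$. If $v$ is a MAP variable, let $\mu_v(s)=\max_y m_v^y(s)$. The optimal value is $h_{A_v}(1)$ or $\max_s\mu_v(s)$ at the root $v$.

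The subtrees of different children have disjoint variables. Hence, if $v$ is hidden and has children $c_1,\dots,c_d$, then
$$F(A_v)=F\big(\{\varphi_v\}\odot B_{c_1}\odot\cdots\odot B_{c_d}\big), \tag{4}$$
where
$$B_c=\begin{cases}\psi_{vc}\,A_c & \text{if $c$ is hidden,}\\ \{\mu_c(s)\,\psi_{vc}(\cdot,s): s\in D_c\}&\text{if $c$ is a MAP variable.}\end{cases}$$
In the second case we have omitted only smaller multiples of the listed vectors, which does not affect the envelope. If $v$ is a MAP variable, then $\mu_v(s)=\varphi_v(s)\prod_c\gamma_c(s)$, where $c$ ranges over the children of $v$ and
$$\gamma_c(s)=\begin{cases}\psi_{vc}(s,0)\,h_{A_c}\big(\psi_{vc}(s,1)/\psi_{vc}(s,0)\big)&\text{if $c$ is hidden,}\\ \max_{s'}\psi_{vc}(s,s')\,\mu_c(s')&\text{if $c$ is a MAP variable.}\end{cases} \tag{5}$$

**Proposition 2.3.** For every hidden $v$, we have $|F(A_v)|\le 1+\sum_u(|D_u|-1)$, where $u$ ranges over the MAP variables below $v$. For every $k$, the bound is attained by a tree with $k$ binary MAP variables.

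**Proof:** The quantity $|F(\cdot)|-1$ is subadditive under products by Lemma 2.1, and does not grow under matrices by Lemma 2.2. For a MAP child $c$, its value on $B_c$ is at most $|D_c|-1$. The bound follows from (4) by induction.

For tightness, take a hidden root with $k$ MAP leaves. Leaf $j$ chooses between the messages $(1,1)$ and $(p_j,2p_j)$, where $p_j=(1+j2^{j-1})/(1+j2^j)$. The numbers $p_j$ decrease, so if exactly $i$ leaves take their second option, it is best that they be the first $i$. The resulting value at $t$ is $p_1\cdots p_i\,(1+2^it)$. For $i\ge1$, this exceeds the value for $i-1$ exactly when $t>i$. Hence each $i\in\{0,\dots,k\}$ is the unique best choice on $(i,i+1)$. $\square$

**Theorem 2.4.** Marginal MAP on trees with binary hidden variables is solvable in polynomial time. Moreover, it can be solved with $O(N\log^3N)$ arithmetic operations and comparisons.

**Proof:** We evaluate (4) and (5) from the leaves up, replacing each set by its frontier after every operation. Lemmas 2.1 and 2.2 show that this is correct. They also show, as in Proposition 2.3, that each intermediate frontier has no more vectors than the number of table entries it depends on.

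To multiply frontiers of sizes $p$ and $q$, we form all $pq$ products and compute their envelope with $O(pq\log N)$ operations. Any two table entries lie on opposite sides of at most one such multiplication, so the total is $O(N^2\log N)$. Every stored vector is the message of an actual assignment in a part of the tree, so it has polynomial bit length. Recording how each vector was formed and where each maximum was attained lets us recover an optimal assignment.

In Appendix A we show how to avoid forming all the products, which gives the second bound. $\square$

A hidden Markov model with $n$ time steps is a path of hidden variables with one leaf attached to each. We conclude:

**Corollary 2.5.** The most probable output of length $n$ of a two-state hidden Markov model with $\sigma$ output symbols can be found with $O(n\sigma\log^3(n\sigma))$ arithmetic operations. The transition and emission probabilities may vary with time.

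### 2.1 Trees with Three States

The restriction to two states cannot be relaxed. Hardness for trees with a bounded number of states is due to de Campos (2011, 2020), as is the idea of maximizing an expression of the form $Q(1-Q)$. We include a short version of the argument because we need it again in Section 4.

An instance of Subset Sum consists of positive integers $a_1,\dots,a_n$ with sum $S$, and a target $1\le B\le S$. For $y\in\{0,1\}^n$, define
$$\varepsilon=\frac1{10S^2},\qquad q_0=\frac1{2(1-\varepsilon B)},\qquad q_i=1-\varepsilon a_iy_i,\qquad Q(y)=\prod_{i=0}^nq_i .$$

**Lemma 2.6.** If $\sum_ia_iy_i=B$, then $Q(1-Q)\ge\frac14-\frac{\varepsilon^2}{100}$. Otherwise, $Q(1-Q)\le\frac14-\frac{\varepsilon^2}{9}$.

**Proof:** By the Bonferroni inequalities,
$$\prod_{i\ge1}q_i=1-\varepsilon\sum_ia_iy_i+\varepsilon\eta,\qquad\text{where}\quad 0\le\eta\le\frac{\varepsilon S^2}{2}=\frac1{20}.$$
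Therefore $Q-\frac12=q_0\,\varepsilon\,(B-\sum_ia_iy_i+\eta)$, and $\frac12\le q_0\le\frac59$. We get $|Q-\frac12|\le\varepsilon/36$ in the first case, and $|Q-\frac12|\ge19\varepsilon/40>\varepsilon/3$ in the second. Finally, $Q(1-Q)=\frac14-(Q-\frac12)^2$. $\square$

**Claim 2.7.** Marginal MAP is NP-hard on trees with at most three states per variable.

**Proof:** Take a path of hidden variables $x_0,e_0,x_1,e_1,\dots,e_n,x_{n+1}$. The $x_i$ are binary, and unary tables force $x_0=0$ and $x_{n+1}=1$. The variable $e_i$ has the states $00,01,11$, and its two edges force $e_i=x_ix_{i+1}$, read as a pair of bits. Give these three states the weights $q_i^2$, $q_i(1-q_i)$ and $q_i$. For $i\ge1$ we do so through an edge to a MAP leaf $y_i$. Then $Z(y)$ is the upper right entry of
$$\prod_{i=0}^n q_i\begin{pmatrix}q_i&1-q_i\\0&1\end{pmatrix},$$
which equals $Q(1-Q)$. The claim follows from Lemma 2.6. $\square$

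## 3 Attractive Models

From now on all variables are Boolean, and the graph is arbitrary. A function $f:\{0,1\}^k\to\mathbb R_{\ge0}$ is *log-supermodular* if
$$f(x\vee z)\,f(x\wedge z)\ge f(x)\,f(z)\qquad\text{for all } x,z .$$
Every unary function has this property. A $2\times2$ table has it exactly when its determinant is non-negative, that is, when the edge is attractive. The *partition function* of a model is the sum of its weights over all the variables.

Products of log-supermodular functions are log-supermodular. We use two further known facts.

- Summing out a variable of a log-supermodular function leaves a log-supermodular function (Ahlswede and Daykin, 1978; Karlin and Rinott, 1980).
- An integer-valued supermodular function on $\{0,1\}^k$, given by an evaluation oracle, can be maximized in time polynomial in $k$ and the bit length of its values (Grötschel, Lovász and Schrijver, 1981).

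It is thus natural to maximize $\ln Z$. The proof below deals with the facts that $Z$ may vanish and that logarithms must be rounded.

**Theorem 3.1.** If all factors are log-supermodular, marginal MAP is solvable in polynomial time given an oracle for the partition function of the same model with additional unary factors.

**Proof:** Scale the tables to be integral, and let $k$ be the number of MAP variables. One oracle call gives $W=\sum_yZ(y)$. If $W=0$, every assignment is optimal. Otherwise let $\rho=1/(4W)$ and define
$$\widetilde Z(y)=\sum_{y'}Z(y')\prod_{i=1}^k\rho^{|y_i-y'_i|}.$$
Each value of $\widetilde Z$ takes one oracle call. Since $\rho^{|y_i-y_i'|}$ is log-supermodular, so is $\widetilde Z$. We also have
$$\widetilde Z(y)\ge\rho^k\qquad\text{and}\qquad Z(y)\le\widetilde Z(y)\le Z(y)+\tfrac14 .$$
Let $Z^*=\max_yZ(y)\le W$. An optimal assignment has $\widetilde Z\ge Z^*$, and any other has $\widetilde Z\le Z^*-\frac34$. Their values of $\ln\widetilde Z$ therefore differ by at least $3/(4W)$.

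Put $G(y)=8W(1+k^2)\ln\widetilde Z(y)$. This function is supermodular, and every optimal assignment beats every non-optimal one by at least $6(1+k^2)$. Using a fixed deterministic procedure, we can compute in polynomial time an integer $\widehat G(y)$ within $1$ of $G(y)$. Let $|y|$ be the number of ones in $y$, and define
$$\Phi(y)=\widehat G(y)+4\binom{|y|}{2}.$$

A function on the cube is supermodular if all its second differences in two distinct coordinates are non-negative. These differences are at least $-4$ for $\widehat G$, and exactly $4$ for the added term. Hence $\Phi$ is supermodular, and we can maximize it in polynomial time.

Since $|\Phi-G|\le1+2k^2$ and $2(1+2k^2)<6(1+k^2)$, every maximizer of $\Phi$ maximizes $Z$. One more oracle call gives its value. $\square$

Unary factors do not change the graph, and variable elimination computes partition functions in polynomial time for bounded treewidth. This gives:

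**Corollary 3.2.** Marginal MAP is solvable in polynomial time on Boolean models of bounded treewidth whose factors are log-supermodular, possibly after exchanging the two states of some given variables.

In a tree, we can make every edge attractive by renaming states from the root down. Corollary 3.2 thus gives a second polynomial-time algorithm for Boolean trees.

## 4 Analysis of Boolean Languages

Fix a finite set $\Gamma$ of functions from Boolean tuples to $\mathbb Q_{\ge0}$. We write $\mathrm{MMAP}(\Gamma)$ for marginal MAP on models in which every factor is either a member of $\Gamma$ or an arbitrary unary table. A function has *product type* if it is a product of unary functions, equality indicators and disequality indicators.

**Theorem 4.1.** Exactly one of the following cases applies.

1. Every function in $\Gamma$ has product type. Then $\mathrm{MMAP}(\Gamma)$ is solvable in polynomial time.
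2. Some function in $\Gamma$ does not have product type, but all of them are log-supermodular. Then $\mathrm{MMAP}(\Gamma)$ is $\mathrm{FP}^{\#\mathrm P}$-complete under Turing reductions, and is solvable in polynomial time for bounded treewidth.
3. Some function in $\Gamma$ does not have product type, and some function is not log-supermodular. Then the decision version is $\mathrm{NP}^{\mathrm{PP}}$-complete. It is NP-complete on instances of treewidth at most some constant that depends on $\Gamma$.

We rely on two published classifications. A *gadget* is a product of factors with some of its variables summed out, and it defines a function of the remaining variables.

- **Dyer, Goldberg and Jerrum (2009).** For a fixed finite set of non-negative rational functions on Boolean tuples, computing the partition function is $\mathrm{FP}^{\#\mathrm P}$-complete unless all the functions have product type or all are pure affine. Here *pure affine* means a constant multiple of the indicator of an affine subspace over $\mathrm{GF}(2)$.
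- **Bulatov et al. (2013).** Suppose that a non-negative function $f$ on Boolean tuples is neither of product type nor log-supermodular. Then every non-negative function on Boolean tuples is a limit of functions defined by gadgets over $f$, equality, and non-negative real unary functions.

We first show that in the third case we can simulate circuits.

**Lemma 4.2.** In case 3, there is a rational $c\in(0,1)$ and a gadget over $\Gamma$ and rational unary tables that defines $(a,b)\mapsto c^{ab}$.

**Proof:** Take $f_1\in\Gamma$ that does not have product type and $f_2\in\Gamma$ that is not log-supermodular. Neither is identically zero. Let $f$ be their product on disjoint variables. Fixing the arguments of one of them gives a positive multiple of the other, and fixing arguments preserves both properties. Hence $f$ has neither property.

By the theorem of Bulatov et al., some gadget defines a function $g$ so close to $2^{-ab}$ that $g$ is positive and
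$$c:=\frac{g(0,0)\,g(1,1)}{g(0,1)\,g(1,0)}<1 .$$
We remove equality factors by identifying variables. This does not identify $a$ with $b$, since $g$ is positive. By continuity we may take the unary tables to be rational. Multiplying $g$ by suitable rational unary functions of $a$ and $b$ now gives $c^{ab}$. $\square$

Let $C(y,x)$ be a circuit of two-input NOR gates, and let $p_i$ be a unary table with entries in $[0,1]$ for each input $x_i$. Define
$$Z_C(y)=\sum_{x:\,C(y,x)=1}\ \prod_ip_i(x_i).$$
The graph of $C$ joins the two inputs and the output of each gate to one another.

**Lemma 4.3.** In case 3, given $C$, the tables $p_i$ and a rational $\eta>0$, we can construct in polynomial time an instance of $\mathrm{MMAP}(\Gamma)$ such that
$$Z_C(y)\le Z(y)\le Z_C(y)+\eta\qquad\text{for all }y.$$
Its treewidth is at most the larger of the treewidth of $C$ and a constant that depends on $\Gamma$.

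**Proof:** The inputs $y$ are the MAP variables. The inputs $x$ and the outputs of the gates are hidden, and we let $m$ be their total number. Choose a positive integer $s$ of polynomial magnitude such that $\delta=c^s\le2^{-m}\eta$. By Lemma 4.2, $s$ parallel copies of the gadget define $\delta^{ab}$.

As is standard, we describe a gate by a quadratic penalty. For a gate with inputs $a,b$ and output $z$, let
$$P(a,b,z)=1-a-b-z+ab+2az+2bz .$$
Checking the eight assignments shows that $P=0$ when $z=\mathrm{NOR}(a,b)$, and $P\ge1$ otherwise. The quadratic coefficients of $P$ are positive integers, so $\delta^P$ is a product of unary tables and copies of the gadget. We include this product for every gate. We also include the tables $p_i$, and a unary table that forces the output of $C$ to be $1$.

The assignments that respect all the gates contribute exactly $Z_C(y)$. Each of the other assignments, of which there are at most $2^m$, contributes at most $\delta$. Finally, every copy of the gadget has constant size and is attached to an edge of the graph of $C$, so it can be placed in a new bag of a tree decomposition. $\square$

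**Proof of Theorem 4.1:** In case 1, the equalities and disequalities partition the variables into connected components. Each component has at most two consistent assignments, whose weights are products of unary entries. If a component contains a MAP variable, we choose its heavier assignment. Otherwise we add the weights. The optimum is the product over the components.

In case 2, the upper bounds follow from Theorem 3.1 and Corollary 3.2. For hardness, consider instances without MAP variables whose factors come from $\Gamma$ and the unary table $(1,2)$. This table is not pure affine, and $\Gamma$ contains a function that does not have product type. The theorem of Dyer, Goldberg and Jerrum therefore applies.

In case 3, membership in $\mathrm{NP}^{\mathrm{PP}}$ follows by guessing $y$ and comparing $Z(y)$ with the threshold. For hardness we reduce from E-MAJSAT, which is $\mathrm{NP}^{\mathrm{PP}}$-complete (Littman, Goldsmith and Mundhenk, 1998). It asks whether there is a $y$ for which more than half of the assignments $x\in\{0,1\}^n$ satisfy a given formula. Write the formula as a NOR circuit, and apply Lemma 4.3 with all $p_i\equiv1$ and $\eta=1/2$. The answer is yes exactly when $\max_yZ(y)\ge2^{n-1}+1$.

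For bounded treewidth, the problem is in NP because $Z(y)$ can be evaluated efficiently. For hardness we use the notation of Lemma 2.6. Let $x_0,\dots,x_n$ be independent bits, where $x_0=1$ with probability $q_0$, and $x_i=1$ with probability $1-\varepsilon a_i$ for $i\ge1$. Let $x'$ be an independent copy of $x$. We use these distributions as the unary tables. The event
$$E(y,x)=x_0\wedge\bigwedge_{i=1}^n(\neg y_i\vee x_i)$$
has probability $Q(y)$. Hence the circuit $C=E(y,x)\wedge\neg E(y,x')$ satisfies $Z_C=Q(1-Q)$.

This circuit can be built from constant-size stages, one for each $i$, each of which passes two bits to the next. Its treewidth is therefore bounded. Apply Lemma 4.3 with $\eta=\varepsilon^2/20$. By Lemma 2.6, the Subset Sum instance has a solution exactly when $\max_yZ(y)\ge\frac14-\frac{\varepsilon^2}{100}$. $\square$

## 5 Conclusion and Further Directions

On trees, the boundary between easy and hard marginal MAP problems lies between two and three hidden states. With two states, the useful messages of a subtree are ordered by a single ratio, and this keeps their number linear. For Boolean factors on general graphs, log-supermodularity is the only nontrivial condition under which the maximization adds nothing to the cost of summation, assuming the relevant complexity classes differ.

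Several questions remain. Our results do not cover a single cycle of binary hidden variables, with a MAP leaf at each vertex, when an odd number of the cycle's edges are repulsive. More generally, one would like to know which classes of graphs are tractable for arbitrary binary pairwise factors. Another direction is to extend Theorem 4.1 to larger domains.

## References

- R. Ahlswede and D. E. Daykin. An inequality for the weights of two families of sets, their unions and intersections. *Z. Wahrscheinlichkeitstheorie verw. Gebiete* 43, 1978.
- A. V. Aho, J. E. Hopcroft and J. D. Ullman. *The Design and Analysis of Computer Algorithms*. Addison-Wesley, 1974.
- A. A. Bulatov, M. Dyer, L. A. Goldberg, M. Jerrum and C. McQuillan. The expressibility of functions on the Boolean domain, with applications to counting CSPs. *Journal of the ACM* 60(5), 2013.
- C. P. de Campos. New complexity results for MAP in Bayesian networks. *IJCAI*, 2100–2106, 2011. Longer version: arXiv:1007.3884.
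- C. P. de Campos. Almost no news on the complexity of MAP in Bayesian networks. *PGM*, PMLR 138:149–160, 2020.
- M. Dyer, L. A. Goldberg and M. Jerrum. The complexity of weighted Boolean #CSP. *SIAM Journal on Computing* 38(5), 2009.
- D. M. Greig, B. T. Porteous and A. H. Seheult. Exact maximum a posteriori estimation for binary images. *Journal of the Royal Statistical Society B* 51, 1989.
- M. Grötschel, L. Lovász and A. Schrijver. The ellipsoid method and its consequences in combinatorial optimization. *Combinatorica* 1, 1981.
- S. Karlin and Y. Rinott. Classes of orderings of measures and related correlation inequalities I: Multivariate totally positive distributions. *Journal of Multivariate Analysis* 10, 1980.
- M. L. Littman, J. Goldsmith and M. Mundhenk. The computational complexity of probabilistic planning. *JAIR* 9, 1998.
- R. B. Lyngsø and C. N. S. Pedersen. The consensus string problem and the complexity of comparing hidden Markov models. *Journal of Computer and System Sciences* 65, 2002.
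- D. D. Mauá and C. P. de Campos. Anytime marginal MAP inference. *ICML*, 2012.
- J. D. Park and A. Darwiche. Complexity results and approximation strategies for MAP explanations. *JAIR* 21:101–133, 2004.
- J. Pearl. *Probabilistic Reasoning in Intelligent Systems*. Morgan Kaufmann, 1988.
- R. D. Smallwood and E. J. Sondik. The optimal control of partially observable Markov processes over a finite horizon. *Operations Research* 21, 1973.

## A Missing Proofs from Section 2

We prove the $O(N\log^3N)$ bound of Theorem 2.4. By renaming states from the root down, we assume that every edge between two hidden variables has a non-negative determinant.

We store each frontier, in order, at the leaves of a 2–3 tree. Such lists can be split and concatenated in $O(\log N)$ steps (Aho, Hopcroft and Ullman, 1974). Each node also stores the size of its sublist, the first and last vectors of the sublist, and a pending $2\times2$ matrix that is passed to its children when the node is visited. We can then apply a matrix to a whole list in $O(1)$ steps.

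A breakpoint of $h_A$ is the crossing of two consecutive vectors, so we can search over the breakpoints by descending the 2–3 tree. In particular, we can evaluate $h_A(t)$ and find a maximizer in $O(\log N)$ steps. Within the same bound we can locate the sublist $A[p,q]$ of vectors that form the envelope on an open interval $(p,q)$.

**Lemma A.1.** If $T$ is positive and $\det T\ge0$, we can turn $F(A)$ into $F(TA)$ in $O(\log N)$ steps.

**Proof:** We use (3). If $\det T=0$, then $\tau$ is constant, and the new frontier is the single vector $Ta$, where $a$ is a maximizer at that constant. Otherwise $\tau$ is an increasing bijection from $(0,\infty)$ onto $(T_{01}/T_{00},\,T_{11}/T_{10})$. We cut out the sublist for this interval and apply $T$ to it. $\square$

**Lemma A.2.** Given frontiers $A$ and $B$, we can turn them into $F(A\odot B)$ in $O(|B|\log^2N)$ steps.

**Proof:** Let $B$ be $b^1,\dots,b^q$, with ratios $\beta_1<\dots<\beta_q$. By (2),
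$$h_{A\odot B}=\max_jg_j,\qquad\text{where}\quad g_j(t)=b^j_0\,h_A(\beta_jt).$$

Fix $i<j$. If $a$ is a maximizer in $A$ at $\beta_it$ and $a'$ is a maximizer at $\beta_jt$, then $r(a)\le r(a')$. Hence
$$r(a\odot b^i)<r(a'\odot b^j). \tag{6}$$
By (1), the continuous function $g_j/g_i$ is strictly increasing between breakpoints, and therefore everywhere. Its limit at $0$ is $b^j_0/b^i_0<1$, and its limit at infinity is $b^j_1/b^i_1>1$. Thus $g_i$ and $g_j$ cross at exactly one point $t_{ij}$.

We can decide on which side of $t_{ij}$ a given point lies in $O(\log N)$ steps. A search over the breakpoints of $g_i$, and another over those of $g_j$, finds a piece of each function at $t_{ij}$. By (6) these pieces lie on distinct lines, so their intersection is $t_{ij}$. A crossing therefore costs $O(\log^2N)$ steps.

We now compute $\max_jg_j$ by the usual stack scan. Before pushing $j$, we pop the top index $i$ as long as the index $i'$ beneath it satisfies $t_{ij}\le t_{i'i}$. In that case $g_i\le\max\{g_{i'},g_j\}$ everywhere, so nothing is lost. After $O(q)$ crossing computations we have indices $j_1<\dots<j_k$ and points $0=t_0<t_1<\dots<t_k=\infty$ such that the envelope equals $g_{j_l}$ on $(t_{l-1},t_l)$.

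It follows that $F(A\odot B)$ is the concatenation, over $l=1,\dots,k$, of the lists
$$\{b^{j_l}\}\odot A\big[\beta_{j_l}t_{l-1},\ \beta_{j_l}t_l\big].$$
No vector is repeated, by (6). The intervals in this expression are disjoint and appear in increasing order, so consecutive sublists of $A$ share at most one vector. We locate all the sublists, cut them out while copying shared vectors, apply the diagonal matrix of $b^{j_l}$ to the $l$-th one, and concatenate. This takes $O(q\log N)$ further steps. $\square$

We evaluate (4) and (5) with these two lemmas. Define the *weight* of an operand to be the number of table entries it depends on, which bounds the length of its frontier. In each product we let $B$ be the lighter operand, and charge $O(\log^2N)$ to each of its entries. An entry is on the lighter side at most $\log_2N$ times, since the weight of its operand at least doubles each time. The products thus cost $O(N\log^3N)$ in total. Applying Lemma A.1, building the frontiers of the sets $B_c$ for MAP children, and evaluating (5) cost $O(N\log N)$.

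It remains to recover an optimal assignment. For each product we record the points $t_l$ and the vectors $b^{j_l}$. A *query* to an operand at $t$ asks for a vector that attains its envelope at $t$, together with an assignment that produces this vector. We answer queries recursively.

- For a product, find $l$ with $t_{l-1}\le t\le t_l$. Query $A$ at $\beta_{j_l}t$ to get $a$, and then query $B$ at $r(a)\,t$ to get $b$. By (2), we have $(a\odot b)(t)\ge(a\odot b^{j_l})(t)=h_{A\odot B}(t)$, so we return $a\odot b$.
- For $TA$, query $A$ at $\tau(t)$ and multiply the answer by $T$.
- For a singleton $\{\varphi_v\}$, return its vector.
- For $B_c$ with $c$ a MAP variable, scan its states and fix the best one.

Whenever a MAP variable is fixed, we treat its children according to (5). We fix a maximizing state for each MAP child, and query each hidden child at the ratio that appears in (5). The process starts at the root, either with a query at $t=1$ or by fixing a maximizer of $\mu$. Every operand is queried once, so recovery takes $O(N\log N)$ steps. This completes the proof of Theorem 2.4. $\square$
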